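\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\w}[1]{\textnormal{\texttt{#1}}}
\newcommand{\bg}{\mathbf g}
\newcommand{\bs}{\mathbf s}
\newcommand{\bt}{\mathbf t}
\newcommand{\bw}{\mathbf w}
\newcommand{\by}{\mathbf y}

\title{Ternary square-free words with few distinct palindromes:\\
a computer-free proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dvo\v{r}\'akov\'a, Mol, and Ochem found an infinite ternary word with 16
palindromes and critical exponent $\frac{41}{22}$, and showed that it is
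essentially unique. We give a short proof of their theorem, based on two binary
morphisms, which can be checked entirely by hand.
\end{abstract}

\section{Introduction}

Squares can be avoided over three letters, as \cite{Thue} discovered, and so can
all powers of exponent greater than $\frac74$, as \cite{Dejean} proved. Here a
word of length $\ell$ with period $p$ is a power of \emph{exponent} $\ell/p$;
thus \w{onion} is a $\frac53$-power. A word is \emph{$\beta$-free}
(resp.~\emph{$\beta^+$-free}) if all exponents of its factors are less than
$\beta$ (resp.~at most $\beta$). The supremum of these exponents is its
\emph{critical exponent}.

Limiting the number of palindromes forces the critical exponent
up.\footnote{Palindromes are counted without multiplicity, and the empty word is
one of them.} \cite{DMO} determined this dependence for ternary words. Their
central theorem concerns a morphic word $\bg$ with 16 palindromes and critical
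exponent $\frac{41}{22}$, whose existence settles a conjecture of~\cite{RRS}. It
says that, up to reversal, the factor set of $\bg$ is shared by all bi-infinite
$\frac{52}{27}$-free ternary words with at most 16 palindromes, and by all
recurrent $\frac{25}{13}$-free ternary words with at most 17 palindromes. For
uniqueness, their proof uses backtracking, a pattern avoidance program, and
computer-generated sets of factors of lengths 36, 58, and 186. For the critical
exponent, it uses a second morphic presentation and eighteen families of
bispecial factors with their return words.

We prove the whole of this theorem (Theorem~\ref{thm:main}, both there and here)
with no computer and no bispecial factors. The point is that the differences of
consecutive letters of $\bg$, taken modulo~3, are generated by two very simple
binary morphisms. Their effect on repetitions is recorded by three numbers, and
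one lemma about these numbers yields both the uniqueness and the critical
exponent. We also recover the three entries of the classification of~\cite{DMO}
listed last in Table~\ref{tab:results}. Its other entries are proved there
independently, and we do not revisit them.

\begin{table}[htb]
\centering
\begin{tabular}{|c|c|l|l|}
\hline
palindromes & constraint & infinite ternary words & proved in\\
\hline
$16$ & $\frac{41}{22}^+$-free & $\bg$ is one & Theorem~\ref{thm:main}(a)\\[2pt]
$\le16$ & $\frac{52}{27}$-free & essentially only $\bg$ & Theorem~\ref{thm:main}(b)\\[2pt]
$\le17$ & $\frac{25}{13}$-free & essentially only $\bg$ & Theorem~\ref{thm:main}(c)\\[2pt]
\hline
$\le15$ & square-free & none & Corollary~\ref{cor:neg}\\[2pt]
$\le17$ & $\frac{41}{22}$-free & none & Corollary~\ref{cor:neg}\\[2pt]
$\le16$ & $\frac{52}{27}^+$-free & exponentially many & Proposition~\ref{prop:exp}\\[2pt]
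\hline
\end{tabular}
\caption{The results of \cite{DMO} reproved in this paper.}\label{tab:results}
\end{table}

Several ideas come from earlier work. Coding by differences is a variant of the
encoding of~\cite{Pansiot}, and our repeats correspond to the kernel repetitions
that \cite{MO} pulls back through a morphism. The walk in $K_{3,3}$ and
Lemma~\ref{lem:runs} are due to~\cite{Shur}; \cite{Petrova} applied them to
letter patterns. \cite{Currie} showed that the square-free ternary words avoiding
the letter pattern $abcacba$ are images of arbitrary square-free ternary words.
Our morphism $\varphi$ is a binary counterpart of his map, and case~(i) of
Proposition~\ref{prop:outer} is close to his structure theorem. Finally, repeated
desubstitution by means of factors that are forbidden at every level is a
standard scheme, recently automated by~\cite{DMP}. The proof of
Theorem~\ref{thm:main} does not invoke any result of these papers.

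Section~\ref{sec:pre} introduces the coding and the lemma on repetitions.
Section~\ref{sec:pal} translates the bound on palindromes into a property of the
code. Section~\ref{sec:poly} proves Theorem~\ref{thm:main}, apart from the value
of the critical exponent, which is found in Section~\ref{sec:ce}.
Section~\ref{sec:more} contains the additional results.

\section{Preliminaries}\label{sec:pre}

We identify the ternary alphabet with $\mathbb Z/3\mathbb Z$, and we consider
bi-infinite words up to a shift. The empty word is $\varepsilon$, and the
reversal of $w$ is $w^R$. An infinite word is \emph{recurrent} if each of its
factors occurs at least twice. A recurrent right-infinite word has the same
factor set as some recurrent bi-infinite word.

Let $w$ be a ternary word in which adjacent letters differ. Its \emph{code} is
the word of differences $w_{i+1}-w_i=\pm1$, written with the \emph{signs} \w{+}
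and \w{-}. The code determines $w$ up to adding a constant to all letters. The
code of $w^R$ is obtained by reversing the code of $w$ and exchanging the signs.
The \emph{sum} of a word of signs is taken modulo~3, and a \emph{run} is a
maximal block of equal signs.

\begin{lemma}\label{lem:runs}
In the code of a bi-infinite ternary square-free word, every run has length $2$,
$3$, or $4$. Two runs of length $2$ are never adjacent, and two adjacent runs of
length $3$ are preceded and followed by runs of length $2$.
\end{lemma}

\begin{proof}
The squares $(\w{01})^2$, $(\w{012})^2$, $(\w{0102})^2$, $(\w{012102})^2$ have the
codes \w{+-+}, \w{+++++}, \w{+--++--}, \w{++---+++---}. So these four words do not
occur, even reversed or with the signs exchanged.
\end{proof}

A \emph{repeat} $(P,E)$ in a bi-infinite word of signs $\by$ consists of two
occurrences of a possibly empty word $E$, at positions $i<j$, such that
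$P=y_i\cdots y_{j-1}$ has sum~$0$. It is \emph{flat} if $E$ does not contain both
signs. Given a triple $\tau=(a,b,c)$ of positive numbers, we give weight $a$ to
\w{+} and weight $b$ to \w{-}, and write $\|U\|$ for the total weight of a
word~$U$. The \emph{$\tau$-ratio} of $(P,E)$ is
\[
\frac{\|E\|+c}{\|P\|}.
\]
If $\by$ is the code of $\bw$, then a repeat says precisely that
$w_i\cdots w_{i+|E|}=w_j\cdots w_{j+|E|}$. Hence \emph{the exponents greater than
$1$ of the factors of $\bw$ are the numbers $1+\rho$, where $\rho$ is the
$(1,1,1)$-ratio of a repeat in $\by$.}

We will use the morphisms
\begin{align*}
\varphi(\w{+})&=\w{+++--} & \psi(\w{+})&=\w{-+++-}\\
\varphi(\w{-})&=\w{++++--} & \psi(\w{-})&=\w{---+++-}.
\end{align*}
On bi-infinite words, $\psi$ acts as $\w{+}\mapsto\w{--+++}$,
$\w{-}\mapsto\w{----+++}$. Thus both are \emph{run morphisms}: they preserve
sums, and they act on bi-infinite words as
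\begin{equation}\label{eq:run}
\w{+}\mapsto x^{m_1}M,\qquad \w{-}\mapsto x^{m_2}M,
\end{equation}
where $x$ is a sign, $m_1\ne m_2$ are positive, and the \emph{marker} $M$ is a
non-empty power of the other sign. For a run morphism $\theta$, we put
$m=\min(m_1,m_2)$ and
\[
\tau\theta=\bigl(\|\theta(\w{+})\|,\ \|\theta(\w{-})\|,\ c+\|x^mMx^m\|\bigr).
\]

\begin{lemma}\label{lem:transfer}
Let $\theta$ be a run morphism and let $\by$ be a bi-infinite word of signs.
\begin{enumerate}[label=\normalfont(\alph*)]
\item The $\tau\theta$-ratio of any repeat in $\by$ is the $\tau$-ratio of some
repeat in $\theta(\by)$.
\item The $\tau$-ratio of any non-flat repeat $(P,E)$ in $\theta(\by)$ is at most
the $\tau\theta$-ratio of some repeat $(P',E')$ in $\by$ with $|P'|<|P|$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may take $\theta$ in the form~\eqref{eq:run}.

(a) Every boundary between images of letters is preceded by $x^mM$ and followed
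by $x^m$. So a repeat $(P',E')$ in $\by$ gives a repeat $(P,\,x^mM\theta(E')x^m)$
in $\theta(\by)$, where $P$ is a conjugate of $\theta(P')$.

(b) Extending both occurrences of $E$ by a common letter, on either side,
replaces $P$ by a conjugate and increases the ratio. Since $E$ contains both
signs, each marker that it meets has an end inside $E$. We can therefore extend
both occurrences until these markers are complete. If $E$ now begins or ends
with more than $m$ letters $x$, then in both occurrences these letters belong to
a run of length $\max(m_1,m_2)$, and we extend through this run and the marker
beyond it. We arrive at $E=x^iM\theta(E')x^j$ with $i,j\le m$. The two occurrences
of $\theta(E')$ start right after a marker, so they come from two occurrences of
$E'$ in $\by$. Let $P'$ be the factor of $\by$ between their starting positions.
Then $\theta(P')$ is a conjugate of $P$. So $P'$ has sum $0$, and $(P',E')$ is the
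required repeat.
\end{proof}

Define $\tau_n=(a_n,b_n,c_n)$ by $\tau_0=(1,1,1)\varphi=(5,6,9)$ and
\[
\tau_{n+1}=\tau_n\psi=(3a_n+2b_n,\ 3a_n+4b_n,\ c_n+3a_n+4b_n).
\]
Thus $\tau_1=(27,39,48)$. By induction, $2b_n=3a_n-3$, $5c_n=9a_n-3n$, and
$a_n\ge\max(5,27n)$. It follows that, for all $n\ge0$,
\begin{equation}\label{eq:bounds}
\tfrac65a_n\le b_n\le\tfrac32a_n
\qquad\text{and}\qquad
\tfrac{16}9a_n\le c_n\le\tfrac95a_n.
\end{equation}

\section{Square-free words with few palindromes}\label{sec:pal}

In this section, $\bw$ is a bi-infinite ternary square-free word with at most 17
palindromes.

A \emph{turn} is a position of $\bw$ at which two runs of the code meet. It is a
\emph{peak} if the sign changes from \w{+} to \w{-}, and a \emph{valley} otherwise.
There are six \emph{types} of turns, namely peaks and valleys on each of the three
letters. Every palindrome of length at least 2 has odd length $2r+1$ and is
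centred at a turn; we call $r$ its \emph{radius}. The factor of radius $r$ around a
turn is a palindrome exactly when the run lengths of its code are symmetric. In
particular, at a turn between runs of lengths $i\ne j$, the largest radius is
$\min(i,j)$. A turn is \emph{wide} if both runs have length at least~3.

Let $R(T)$ be the largest radius of a palindrome centred at a turn of type $T$.
Then $R(T)\ge2$ if $T$ occurs, and $R(T)\ge3$ if some turn of type $T$ is wide.
Counting also $\varepsilon$ and the three letters, $\bw$ has at least $4+\sum R(T)$
palindromes, where $T$ ranges over the types that occur. So
\begin{equation}\label{eq:budget}
\textstyle\sum R(T)\le13.
\end{equation}

The successive types form a walk in $K_{3,3}$, with the peaks on one side and the
valleys on the other. A run that joins a peak on $u$ and a valley on $v$, in either
order, has length congruent to $u-v$ modulo~3. By Lemma~\ref{lem:runs}, each edge
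thus determines the length of its run. In particular, a closed walk is never
traversed twice in a row, as this would give a square in $\bw$.

\begin{lemma}\label{lem:back}
The walk never backtracks, that is, it never uses an edge twice in a row.
\end{lemma}

\begin{proof}
Suppose that it backtracks at $T$. By Lemma~\ref{lem:runs}, the run lengths around
this turn are $4,4$ or $2,3,3,2$, with a further run of length at least 2 on each
side. So $R(T)\ge6$, and at most four types occur, by~\eqref{eq:budget}. At least
three types occur, since the walk is not periodic. As $6+6+2>13$, the walk
backtracks at no other type. Every visited vertex other than $T$ therefore has two
visited neighbours, and so the visited vertices form a 4-cycle. The walk goes once
around this cycle before backtracking at $T$, and once around it in the opposite
direction afterwards. Hence four runs on each side match, and $R(T)\ge8$. Then
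$\sum R\ge8+3\cdot2$, contrary to~\eqref{eq:budget}.
\end{proof}

\begin{lemma}\label{lem:missing}
If some type does not occur, then $\bw$ contains $17$ palindromes and a
$\frac{25}{13}$-power.
\end{lemma}

\begin{proof}
After a permutation of the letters, there is no valley on \w{2}. By
Lemma~\ref{lem:back}, the valleys are alternately on \w{0} and \w{1}, and the letters
at the peaks form a word $\bt$ in which adjacent letters differ. This word has no
square of even period, since such a square repeats a closed walk.

Going from a valley on \w{0} to a valley on \w{1} through a peak on \w{0}, \w{1}, or
\w{2}, the two run lengths are $32$, $43$, or $24$, respectively. On the way back they
are reversed. The table below shows what four factors of $\bt$ force in $\bw$ when
they start from a valley on \w{0}. When they start from a valley on \w{1}, they force
the mirror images. The numbers in parentheses are lower bounds for the neighbouring
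runs, given by Lemma~\ref{lem:runs}.
\[
\begin{array}{c|c|l}
\text{factor of }\bt&\text{run lengths}&\text{factor of }\bw\\ \hline
\w{020}&(2)\ 32\ 42\ 32\ (3)&(\w{21012021201})^2\\
\w{101}&(2)\ 43\ 23\ 43\ (2)&(\w{210120102120})^2\\
\w{202}&(2)\ 24\ 23\ 24\ (2)&(\w{21012102120})^2\\
\w{212}&(3)\ 24\ 34\ 24\ (2)&(\w{0210121021201})^{25/13}
\end{array}
\]
The code of $\bt$ contains \w{-+}, for otherwise it is constant on a half-line and
$\bt$ has a square of period~6. As \w{020} and \w{101} are excluded, $\bt$ contains
\w{212}. So $\bw$ contains a $\frac{25}{13}$-power.

Since $\bt$ avoids \w{1212}, \w{2121}, and \w{202}, the factor \w{212} extends to
\w{1021201}. Up to reversal, this gives the run lengths
$43\ 23\ 24\ 34\ 24\ 23\ 43$, starting from a valley on \w{0}. Here five types occur,
and three of them occur at wide turns: the first peak, the valley on \w{1} after the
third peak, and the valley on \w{0} after the sixth peak. So
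$\sum R\ge3\cdot3+2\cdot2=13$.
\end{proof}

\begin{proposition}\label{prop:outer}
Suppose that {\normalfont(i)} $\bw$ has at most $16$ palindromes, or
{\normalfont(ii)} $\bw$ is recurrent and $\frac{25}{13}$-free. Then all six types
occur, and the code of $\bw$ or of $\bw^R$ has the form $\varphi(\by)$.
\end{proposition}

\begin{proof}
All six types occur by Lemma~\ref{lem:missing}. This accounts for 16 palindromes,
so in case~(i) no turn is wide. In case~(ii), all wide turns have the same type,
by~\eqref{eq:budget}. Say that they are peaks, the other case being symmetric. Then a
run of at least three signs \w{-} is followed by a run of length 2, and hence, by
Lemma~\ref{lem:runs}, by another run of at least three signs \w{-}. So a wide turn is
never followed by a second one. By recurrence, there is none.

In both cases, runs of length 2 alternate with runs of length 3 or 4. Replacing $\bw$
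by $\bw^R$ if necessary, the runs of length 2 are those of \w{-}.
\end{proof}

\section{The polynomial case}\label{sec:poly}

The word of~\cite{DMO} is $\bg=\gamma(\eta^\omega(\w{0}))$, where
\begin{align*}
\eta(\w{0})&=\w{010203} & \gamma(\w{0})&=\w{012021201210120102}\\
\eta(\w{1})&=\w{2013} & \gamma(\w{1})&=\w{012101202120102}\\
\eta(\w{2})&=\w{0132} & \gamma(\w{2})&=\w{012021201020121}\\
\eta(\w{3})&=\w{0102013203} & \gamma(\w{3})&=\w{012021201210120212010201210120102}.
\end{align*}
These morphisms are needed only in the next lemma. Let $L$ be the set of ternary
words whose code is a factor of $\varphi\psi^n(\w{-})$ for some $n$, together with
$\varepsilon$.

\begin{lemma}\label{lem:language}
The set $L$ is the factor set of $\bg$, and of every infinite word whose code is, for
each $n$, a concatenation of blocks $\varphi\psi^n(\w{+})$ and $\varphi\psi^n(\w{-})$.
\end{lemma}

\begin{proof}
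Consider a word with such a code. For large $n$, a given factor of the code lies in
two consecutive blocks. It is then a factor of $\varphi\psi^{n+1}(\w{-})$, because
$\psi(\w{-})$ contains all four words of length~2. Conversely, both
$\varphi\psi^{n+2}(\w{+})$ and $\varphi\psi^{n+2}(\w{-})$ contain
$\varphi\psi^n(\w{---})$. Since $\varphi\psi^n(\w{-})$ has sum $-1$, its three
consecutive copies start at three different letters. So every word of $L$ occurs, and
does so infinitely often.

It remains to show that $\w{2}\bg$ has such a code. Define a map $d$ on
$B=\{\w{0},\w{1},\w{3},\w{20}\}$ as follows, and extend it to $B^*$ by concatenation.
\[
\begin{array}{c|l|l}
u&d(u)&\eta(u)\text{ as a word of }B^*\\ \hline
\w{0}&\w{---}&\w{0 1 0 20 3}\\
\w{1}&\w{+++}&\w{20 1 3}\\
\w{3}&\w{--+++-}&\w{0 1 0 20 1 3 20 3}\\
\w{20}&\w{-+++--}&\w{0 1 3 20 1 0 20 3}
\end{array}
\]
In each of the four rows, $d(\eta(u))=\psi(d(u))$, and the word $\w{2}\gamma(u)$ ends
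with \w{2} and has code $\varphi(d(u))$. Hence $\w{2}\gamma(\eta^n(\w{0}))$ has code
$\varphi\psi^n(\w{---})$, and $\w{2}\bg$ has code $\varphi(\psi^\omega(\w{-}))$.
\end{proof}

Call a bi-infinite word of signs \emph{$n$-good} if each of its repeats has
$\tau_n$-ratio less than $\frac{25}{27}$.

\begin{lemma}\label{lem:inner}
Every $n$-good word is the image under $\psi$ of an $(n+1)$-good word.
\end{lemma}

\begin{proof}
Let $\by$ be $n$-good and write $\tau_n=(a,b,c)$. A square in a word with code $\by$
would give a repeat $(P,E)$ in which $E$ is $P$ without its last sign. Its ratio would
exceed 1, since $c>b>a$. So Lemma~\ref{lem:runs} applies to $\by$. Moreover, $\by$
avoids \w{++++} and \w{--++--}, since by~\eqref{eq:bounds} the repeats
$(\w{+++},\w{+})$ and $(\w{--++},\w{--})$ have ratios
\[
\frac{a+c}{3a}\ge\frac{25}{27}
\qquad\text{and}\qquad
\frac{2b+c}{2b+2a}\ge\frac{2a+c}{4a}\ge\frac{17}{18}>\frac{25}{27}.
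\]
Thus every run of \w{+} has length 3. By Lemma~\ref{lem:runs}, every run of \w{-} then
has length 2 or 4. This means that $\by=\psi(\by')$ for some $\by'$, and $\by'$ is
$(n+1)$-good by Lemma~\ref{lem:transfer}(a).
\end{proof}

\begin{theorem}[\cite{DMO}, Theorem 8]\label{thm:main}{\ }
\begin{enumerate}[label=\normalfont(\alph*)]
\item The word $\bg$ is $\frac{41}{22}^+$-free and has exactly $16$ palindromes.
\item A bi-infinite ternary word that is $\frac{52}{27}$-free and has at most $16$
palindromes has the factor set of $\bg$ or of $\bg^R$.
\item A recurrent ternary word that is $\frac{25}{13}$-free and has at most $17$
palindromes has the factor set of $\bg$ or of $\bg^R$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (a). In an image of $\varphi$, each turn lies between a run of length 2
and a longer run. So the palindromes of length at least 2 in $L$ are the twelve words
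with code \w{+-}, \w{-+}, \w{++--}, or \w{--++}. With $\varepsilon$ and the letters,
this makes 16. The bound on the exponents is Theorem~\ref{thm:ce} below.

Now let $\bw$ be as in (b) or (c). We may assume that $\bw$ is bi-infinite, and it is
$\frac{52}{27}$-free in both cases, as $\frac{25}{13}<\frac{52}{27}$. By
Proposition~\ref{prop:outer}, after reversing $\bw$ if necessary, its code is
$\varphi(\by_0)$ for some $\by_0$. By Lemma~\ref{lem:transfer}(a), $\by_0$ is $0$-good.
By Lemma~\ref{lem:inner}, the code of $\bw$ has the form $\varphi\psi^n(\by_n)$ for
every $n$. Lemma~\ref{lem:language} completes the proof.
\end{proof}

\section{Critical exponent of $\bg$}\label{sec:ce}

Lemma~\ref{lem:transfer}(b) reduces the problem to flat repeats. Let $(P,E)$ be a flat
repeat in a word whose runs have length 2, 3, or 4. Then $P=EG$, and one of the
following holds:
\begin{enumerate}[label=(F\arabic*),leftmargin=*]
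\item $E$ is empty, and $G$, having sum 0, contains both signs or has length at
least~3;
\item the two occurrences of $E$ lie in the same run, $E$ is a single sign, and $G=EE$;
\item they lie in different runs, and $G$ contains a whole run of the other sign.
\end{enumerate}

\begin{lemma}\label{lem:flat}
Let $\by$ be a bi-infinite word of signs and let $n\ge0$. The flat repeats in
$\varphi(\by)$ have $(1,1,1)$-ratio at most $\frac{19}{22}$, and those in $\psi(\by)$
have $\tau_n$-ratio at most $\frac{19}{22}$.
\end{lemma}

\begin{proof}
In $\varphi(\by)$ we have $|E|\le4$ and $|G|\ge2$, so the ratio is at most
$\frac56<\frac{19}{22}$.

For $\psi(\by)$, scale $\tau_n=(a,b,c)$ so that $a=10$. Then $12\le b\le15$ and
$c\le18$ by~\eqref{eq:bounds}. The runs are \w{+++}, \w{--}, and \w{----}, which leaves
the cases below. In the third and last rows, we use that \w{+++--} and \w{----+++} do
not have sum~0.
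\[
\begin{array}{l|l|c|c|c}
E&G&\|E\|\le&\|G\|\ge&\text{ratio}\le\\ \hline
\varepsilon&\text{as in (F1)}&0&22&18/22\\
\w{+},\ \w{++}&\text{contains }\w{--}&20&24&38/44\\
\w{+++}&\text{strictly contains }\w{--}&30&34&48/64\\
\w{-}&\text{is \w{--} or contains }\w{+++}&15&24&33/39\\
\w{--},\ \w{---}&\text{contains }\w{+++}&45&30&63/75\\
\w{----}&\text{strictly contains }\w{+++}&60&40&78/100
\end{array}
\]
The last column holds because $(\|E\|+18)/(\|E\|+\|G\|)$ increases with $\|E\|$ when
$\|G\|>18$. None of its entries exceeds $\frac{19}{22}$.
\end{proof}

\begin{theorem}\label{thm:ce}
The word $\bg$ contains a $\frac{41}{22}$-power and no power of larger exponent.
\end{theorem}

\begin{proof}
Since $\psi(\w{-})$ begins and ends with \w{-}, iterating $\psi$ on both halves of
$\w{-}\cdot\w{-}$ gives a bi-infinite word $\bs=\psi(\bs)$. By
Lemma~\ref{lem:language}, a word with code $\varphi(\bs)$ has the same factors as $\bg$.

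Take a repeat in $\varphi(\bs)$, with $(1,1,1)$-ratio $\rho$. As long as the current
repeat is not flat, apply Lemma~\ref{lem:transfer}(b), first with $\varphi$ and then
with $\psi$. The length of $P$ decreases, so the process stops. It ends with a flat
repeat of ratio at least $\rho$, either in $\varphi(\bs)$ for the triple $(1,1,1)$, or
in $\bs=\psi(\bs)$ for some triple $\tau_n$. By Lemma~\ref{lem:flat},
$\rho\le\frac{19}{22}$.

On the other hand, $\bs$ contains $\psi(\w{++})$, and hence \w{++--++}. The repeat
$(\w{++--},\w{++})$ has $\tau_0$-ratio $\frac{10+9}{22}$. By
Lemma~\ref{lem:transfer}(a), the value $\rho=\frac{19}{22}$ is attained.
\end{proof}

\section{Negative results and an exponential case}\label{sec:more}

The proof of Theorem~\ref{thm:main} is now complete. The same tools replace three
further computations of~\cite{DMO}. The first two are backtracking searches.

\begin{corollary}\label{cor:neg}
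An infinite ternary word has at least $16$ palindromes if it is square-free, and at
least $18$ if it is $\frac{41}{22}$-free.
\end{corollary}

\begin{proof}
Passing to a minimal subshift, we may assume that the word is bi-infinite and
recurrent. If it is square-free with at most 15 palindromes, then
Proposition~\ref{prop:outer} gives six types, hence 16 palindromes. If it is
$\frac{41}{22}$-free with at most 17 palindromes, then Theorems~\ref{thm:main}(c)
and~\ref{thm:ce} give a $\frac{41}{22}$-power. Both are contradictions.
\end{proof}

The third is the verification of a 609-uniform morphism. In its place we use two more
run morphisms:
\begin{align*}
\chi(\w{+})&=\w{---++++} & \xi(\w{+})&=\w{++----}\\
\chi(\w{-})&=\w{--++++} & \xi(\w{-})&=\w{+++----}.
\end{align*}

\begin{proposition}\label{prop:exp}
If $\by$ is the code of a bi-infinite ternary $\frac74^+$-free word, then every word
with code $\varphi\psi\chi\xi(\by)$ is $\frac{52}{27}^+$-free and has at most $16$
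palindromes.
\end{proposition}

\begin{proof}
The palindromes are counted as in Theorem~\ref{thm:main}(a). We have
$\tau_1=(27,39,48)$, $\tau_1\chi=(225,186,312)$, and $\tau_1\chi\xi=(1194,1419,1956)$.
By Lemmas~\ref{lem:transfer}(b) and~\ref{lem:flat}, it suffices to bound the following
ratios by $\frac{25}{27}$.
\begin{itemize}
\item The $\tau_1$-ratio of a flat repeat in $\chi\xi(\by)$. By (F1)--(F3), it is at
most $\max\{\frac{48}{66},\frac{75}{81},\frac{156}{186},\frac{165}{225}\}=\frac{25}{27}$.
\item The $\tau_1\chi$-ratio of a flat repeat in $\xi(\by)$. Likewise, it is at most
$\max\{\frac{312}{411},\frac{498}{558},\frac{987}{1419},\frac{1056}{1194}\}<\frac{25}{27}$.
\item The $\tau_1\chi\xi$-ratio of any repeat $(P,E)$ in $\by$. Here
$|E|+1\le\frac34|P|$, so $P=EG$ with $|E|\le3|G|-4$ and $|G|\ge2$. The bound amounts to
$2\|E\|+27\cdot1956\le25\|G\|$, and indeed the left side is at most
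$8514|G|+41460\le29850|G|\le25\|G\|$.\qedhere
\end{itemize}
\end{proof}

\cite{Ochem} proved that the number of ternary $\frac74^+$-free words grows
exponentially with the length. Since $\varphi\psi\chi\xi$ is injective, the same holds
for ternary $\frac{52}{27}^+$-free words with at most 16 palindromes. In particular, the
constant in Theorem~\ref{thm:main}(b) is sharp.

\end{document}
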